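\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{conj}[theo]{Conjecture}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title{On the supermonomiality and $p$-lengths of monomial groups of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Isaacs conjectured that in an M-group of odd order, every primitive character of a subgroup that induces irreducibly is linear. Huang and Hua recently proved this for Fitting height at most three and disproved it for height four. We prove the conjecture, in any Fitting height, for groups of $r$-length at most one for all primes $r$, and in particular for groups with a Sylow tower. More precisely, a prime $p$ can divide the degree of such a primitive character only if the group has $q$-length at least two for some prime $q$ modulo which $p$ has even order. Every such pair $(p,q)$ occurs. We also prove the conjecture for groups of order $p^aq^b$ whose $p$-length and $q$-length are at most two.
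\end{abstract}

\section{Introduction}
Unless stated otherwise, all groups below are finite of odd order, and all characters are complex.

An irreducible character is monomial if it is induced from a linear character, and primitive if it is not induced from a proper subgroup. A group is an M-group if all of its irreducible characters are monomial. By a \emph{primitive inducer} of $G$ we mean a primitive character $\psi$ of a subgroup such that $\psi^G$ is irreducible. The group $G$ is a \emph{super M-group} if all of its primitive inducers are linear. The following conjecture is due to Isaacs \cite{Is4}, see also \cite{Le}.

\begin{conj}\label{conj}
Every M-group of odd order is a super M-group.
\end{conj}

Normal subgroups of super M-groups are M-groups \cite{Le}, so Conjecture \ref{conj} strengthens the conjecture that normal subgroups of M-groups of odd order are M-groups. The weaker statement was proved for groups of order $p^aq^b$ by Loukaki \cite{Lo1}, and it was studied for groups with a Sylow tower in \cite{Gu,CZJ}.

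Conjecture \ref{conj} holds for characters of prime power degree by a theorem of Dade \cite{Da}. Lewis \cite{Le} proved it when every irreducible character is a $\{p\}$-lift for some prime $p$. Recently Huang and Hua \cite{HH} proved it for Fitting height at most three, and gave a counterexample of Fitting height four and order $3^{19}7^{49}19^7$. This determines which bounds on the Fitting height imply the conjecture. We answer the corresponding question for the $r$-lengths $l_r(G)$, which includes the case of Sylow towers.

\begin{theo}[Theorem \ref{main}]\label{A}
Let $G$ be an M-group of odd order and $p$ a prime. Assume that $l_r(G)\le 1$ for every prime $r$ modulo which $p$ has even multiplicative order. Then every primitive inducer of $G$ has degree prime to $p$. In particular, Conjecture \ref{conj} holds if $l_r(G)\le1$ for all $r$.
\end{theo}

No bound on the $p$-length or on the Fitting height is needed here. The proof uses the symplectic modules attached to characters by Isaacs \cite{Is1,Is3} and Dade \cite{Da}. We record the parity of the multiplicity of a single eigenvalue on these modules, and show that this parity can be carried from one inducing character to another.

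None of the primes $r$ in Theorem \ref{A} can be left out. We show this by extending the construction of \cite{HH} from the pair $(3,7)$ to all possible pairs of primes.

\begin{theo}[Corollary \ref{sharp}]\label{B}
Let $p$ be an odd prime and $\sigma$ a set of odd primes. The following are equivalent.

(1) For every M-group $G$ of odd order with $l_r(G)\le1$ for all $r\notin\sigma$, every primitive inducer of $G$ has degree prime to $p$.

(2) The order of $p$ modulo $q$ is odd for every $q\in\sigma\setminus\{p\}$.
\end{theo}

The examples have Fitting height at most four, and their orders have at least three prime divisors. At this height a third prime is necessary.

\begin{theo}[Theorem \ref{two}]\label{C}
An M-group of odd order $p^aq^b$ with $l_p(G),l_q(G)\le2$ is a super M-group. This applies whenever its Fitting height is at most four.
\end{theo}

We do not decide Conjecture \ref{conj} for arbitrary groups of order $p^aq^b$, nor the normal subgroup conjecture in general.

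Section \ref{s2} collects the results that we quote and defines the parity invariant for $p$-groups. Theorem \ref{A} is proved in section \ref{s3}. Section \ref{s4} treats groups of $q$-length two and contains Theorems \ref{B} and \ref{C}.

\section{Preliminaries}\label{s2}
General references are \cite{Is2,Is5}. We write $G_\theta$ for the stabilizer of a character $\theta$, and $\Irr(G|\theta)$ for the set of irreducible characters over $\theta$. Hall's theorems and the basic facts on coprime action \cite[Chapter 13]{Is2} are used without comment.

\subsection{Special characters}
Let $r$ be a prime. In a group of odd order, an irreducible character is $r$-special if and only if its degree is a power of $r$ and its values lie in the field generated by the roots of unity of $r$-power order. For this and the following facts, see \cite[Chapters 2, 4 and 5]{Is5}.

(S1) A product $\psi=\prod_r\psi_r$ of $r$-special characters, one for each prime $r$, is irreducible and determines its factors. We call such a character \emph{factorable}. A primitive character is factorable, and its factors are primitive.

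(S2) The constituents of an $r$-special character on a normal subgroup are $r$-special, so normal $r'$-subgroups lie in its kernel. Its restriction to a subgroup of $r'$-index is irreducible and $r$-special.

(S3) If $\eta\in\Irr(H)$ and $\eta^G$ is irreducible, then $\eta^G$ is $r$-special if and only if $\eta$ is $r$-special and $|G:H|$ is a power of $r$.

(S4) Let $K\lhd A$ and let $\theta\in\Irr(K)$ be $r$-special. If $\theta$ is $A$-invariant, then some $r$-special character of $A$ lies over it. When $A/K$ is an $r'$-group, such a character exists only if $\theta$ is invariant. It is then unique, it extends $\theta$, and we denote it by $\hat\theta$.

(S5) Let $T=HA$ with $A\lhd T$, and let $\mu\in\Irr(A)$ be $T$-invariant with $\mu_{H\cap A}$ irreducible. Then restriction is a bijection $\Irr(T|\mu)\to\Irr(H|\mu_{H\cap A})$.

We also need the following consequence of Isaacs' theory of fully ramified sections.

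\begin{theo}[{\cite[Section 9]{Is1}}]\label{ram}
Let $A/C$ be a chief factor of $T$, and let $\mu\in\Irr(C)$ be $T$-invariant and fully ramified in $A$. Then $A/C$ has a complement $U/C$ in $T/C$ such that no member of $\Irr(U|\mu)$ induces irreducibly to $T$.
\end{theo}

Indeed, for the complement constructed there, each such induced character is a product $\overline\Psi\chi$ with $\chi\in\Irr(T)$. Here $\Psi$ is the Weil character of degree $e=|A:C|^{1/2}$, which is a sum of two characters of degrees $(e\pm1)/2$.

\subsection{Symplectic modules}
A symplectic $\F_pH$-module is a module with an invariant non-degenerate alternating form. It is hyperbolic if it has a submodule $I=I^\perp$, and anisotropic if it has no non-zero isotropic submodule. Anisotropic modules are semisimple.

Call $\omega\in\overline{\F}_p^{\,*}$ \emph{self-dual} if $\omega^{p^k}=\omega^{-1}$ for some $k$. If a $p'$-element $x$ acts on an $\F_p$-space $V$, let
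\begin{align*}
w_x(V):=\{\text{self-dual eigenvalues of $x$ on $V$ of odd multiplicity}\}.
\end{align*}
Then $w_x(V\oplus V')$ is the symmetric difference $w_x(V)\triangle w_x(V')$.

Suppose that $V$ is a symplectic $\F_p\gen{x}$-module. Then $1\notin w_x(V)$, since the fixed space is non-degenerate. For an isotropic submodule $I$ we have $w_x(I^\perp/I)=w_x(V)$, since $V/I^\perp\cong I^*$. If $w_x(V)$ is empty, then $V$ is hyperbolic. To see this, note that the homogeneous components which are not self-dual occur in dual pairs, while the non-trivial self-dual ones are Hermitian spaces of even dimension over finite fields.

A symplectic $\F_pH$-module is hyperbolic if it is so for a Hall $p'$-subgroup \cite[Theorem 3.2]{Da}, and also if it is so for every cyclic subgroup \cite[Theorem A]{Lo3}. Together these give the following.

\begin{theo}\label{cyc}
If a symplectic $\F_pH$-module $V$ is not hyperbolic, then $w_x(V)$ is non-empty for some $p'$-element $x\in H$.
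\end{theo}

\subsection{Linear limits}
Let $P\lhd G$ be a $p$-subgroup and $\phi\in\Irr(P)$. Suppose that $\lambda$ is a linear character under $\phi$, defined on a normal subgroup of $G$ contained in $P$. Replacing $(G,P,\phi)$ by $G_\lambda$, $P_\lambda$ and the Clifford correspondent of $\phi$ is called a linear reduction. Repeating this as long as the triple changes, we reach a \emph{linear limit} $(G',P',\phi')$. We use these facts from \cite{DL} and \cite[Section 3]{Lo2}.

(L1) We have $G'/P'\cong G_\phi/P$. There is a $G'$-invariant linear character $\zeta$ of a subgroup $Z\le P'$ such that $\phi'$ is fully ramified over $\zeta$. The form $\zeta([a,b])$ makes $P'/Z$ an anisotropic symplectic module for $G_\phi/P$. Up to isomorphism, this module does not depend on the limit \cite[Theorem A]{DL}.

(L2) If $\phi$ is fully ramified over a $G$-invariant linear character of a subgroup $Z$, and $P/Z$ is elementary abelian, then the module of the limit is $I^\perp/I$ for an isotropic submodule $I$ of $P/Z$.

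(L3) Induction is a bijection $\Irr(G'|\zeta)\to\Irr(G|\phi)$, and it preserves monomiality in both directions.

If a $p'$-element $x$ acts on $P$ and fixes $\phi$, we define $w_x(\phi):=w_x(V)$, where $V$ is the module of a linear limit of $(P\rtimes\gen{x},P,\phi)$. This set is empty when $\phi$ is linear.

\begin{lemm}\label{w}
Let a $p'$-element $x$ act on a $p$-group $P$ and normalize $Q\le P$. Let $\alpha\in\Irr(P)$ lie over $\phi\in\Irr(Q)$, and assume that both are $x$-invariant.

(1) If $\alpha=\phi^P$, or if $Q\lhd P$ and $\alpha_Q=\phi$, then $w_x(\alpha)=w_x(\phi)$.

(2) If $Q\lhd P$, the group $P/Q$ is elementary abelian and $\alpha$ is fully ramified over $\phi$, then $w_x(\alpha)=w_x(\phi)\triangle w_x(P/Q)$.
\end{lemm}
\begin{proof}
In the induced case we may pass along the chain of successive normalizers of $Q$. So we may assume $Q\lhd P$ throughout.

Take a linear limit $(G',Q',\phi')$ of $(P\gen{x},Q,\phi)$, with $Z$ and $\zeta$ as in (L1). After conjugation in $P_\phi$ we have $G'=P'\gen{x}$, where $P'/Q'\cong P_\phi/Q$. The same reductions carry $(P\gen{x},P,\alpha)$ to a triple $(G',P',\alpha')$ with $\alpha'(1)/\phi'(1)=[\alpha_Q,\phi]$.

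Factor out $\ker\zeta$, so that $Z$ is cyclic and central. The normal $p$-subgroup $P'$ centralizes the semisimple module $V=Q'/Z$. As the form on $V$ is non-degenerate, $P'$ induces inner automorphisms on $Q'$. Hence $P'$ is the central product of $Q'$ and $C=C_{P'}(Q')$, and $\alpha'$ is the central product of $\phi'$ and an $x$-invariant character $\eta\in\Irr(C|\zeta)$ of degree $[\alpha_Q,\phi]$.

In case (1), $\eta$ is linear, so $\alpha'$ is fully ramified over $\eta$ with $P'/C\cong V$. In case (2), $\alpha'$ is fully ramified over $\zeta$ with $P'/Z\cong V\oplus P/Q$. Now apply (L2).
\end{proof}

\section{On the supermonomiality conjecture}\label{s3}
Until the end of Theorem \ref{unmarked}, we fix a group $G$, a prime $p$, a set of primes $\pi$ not containing $p$, a normal $\pi'$-subgroup $D$ of $G$, and $\omega\in\overline{\F}_p^{\,*}$. We assume that
\begin{equation}\tag{$*$}
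\text{no $\pi$-element has the eigenvalue $\omega$ on a $p$-chief factor of $G/D$.}
\end{equation}
The same then holds for the $p$-chief factors of every subgroup of $G/D$.

\begin{defi}
A $p$-special character $\gamma$ of $H\le G$ is \emph{marked} if there are a $\pi$-element $y\in H$, a $y$-invariant Sylow $p$-subgroup $P$ of $H\cap D$, and a $y$-invariant irreducible constituent $\phi$ of $\gamma_P$ such that $\omega\in w_y(\phi)$.
\end{defi}

This property is invariant under conjugation, and linear characters are not marked. We first show that it is not affected by suitable restrictions and inductions.

\begin{lemm}\label{res}
Let $H\le T\le G$, where $|T:H|$ is a $\pi'$-number prime to $p$. Then a $p$-special character $\gamma$ of $T$ is marked if and only if $\gamma_H$ is marked.
\end{lemm}
\begin{proof}
Sylow $p$-subgroups of $H\cap D$ are Sylow in $T\cap D$, which gives one direction. Conversely, let $(y,P,\phi)$ mark $\gamma$. After conjugation, $y\in H$. Then $H\cap D$ has a $y$-invariant Sylow $p$-subgroup, and by coprime action it is conjugate to $P$ under $C_{T\cap D}(y)$.
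\end{proof}

\begin{prop}\label{ind}
Let $H\le T\le G$ and $\gamma\in\Irr(H)$, and assume that $\gamma^T$ is irreducible and $p$-special. Then $\gamma$ is marked if and only if $\gamma^T$ is marked.
\end{prop}
\begin{proof}
We use induction on $|T|$. By (S3), $\gamma$ is $p$-special and $|T:H|$ is a power of $p$.

Let $P$ be a Sylow $p$-subgroup of $T\cap D$ and $N=N_T(P)$. Then $|T:N|$ is a $\pi'$-number prime to $p$. So $T=HN$, $|H:H\cap N|=|T:N|$ and $(\gamma_{H\cap N})^N=(\gamma^T)_N$. By Lemma \ref{res} we may assume $P\lhd T$. For every $U\le T$, the only Sylow $p$-subgroup of $U\cap D$ is now $U\cap P$. We begin with two special cases.

\emph{Case 1: $P\le H$.} If $\gamma$ is marked, then clearly so is $\gamma^T$. Conversely, let $(y,P,\alpha)$ mark $\gamma^T$. After conjugation, $\alpha$ lies under $\gamma$. Since $|H:H_\alpha|$ divides $\gamma(1)$, the index $|T_\alpha:H_\alpha|$ is a power of $p$. So a $T_\alpha$-conjugate of $y$ lies in $H_\alpha$, and $\gamma$ is marked.

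\emph{Case 2: $H=T_\phi$ and $\gamma$ lies over $\phi$, where $\phi\in\Irr(Q)$, $Q\lhd T$ and $Q\le P$.} Induction is a bijection from the constituents of $\gamma$ on $P_\phi$ to those constituents of $\gamma^T$ on $P$ which lie over $\phi$. By Lemma \ref{w}(1), if $\gamma$ is marked then so is $\gamma^T$. Conversely, let $(y,P,\alpha)$ mark $\gamma^T$. Then $\alpha_Q$ has a $y$-invariant constituent, which we may take to be $\phi$ after conjugation. The Clifford correspondent of $\alpha$ is $y$-invariant and marks $\gamma$.

For the general case we may assume, by induction and Case 1, that $H$ is maximal in $T$ and does not contain $P$. Then $T=HP$, the subgroup $Q=H\cap P$ is normal in $T$, and $P/Q$ is a chief factor. Let $\phi$ be a constituent of $\gamma_Q$. If $T_\phi<T$, take the Clifford correspondent of $\gamma$ on $H_\phi$. We are done by applying induction to $H_\phi\le H$ and $H_\phi\le T_\phi$, and Case 2 to $T_\phi\le T$.

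So let $\phi$ be $T$-invariant. By Mackey's formula, the constituents of $\gamma^T$ on $P$ are all the members of $\Irr(P|\phi)$. Also, every $\pi$-element of $T$ is conjugate into $H$. Since $P/Q$ is a chief factor, $\phi$ either extends to $P$ or is fully ramified in $P$. If it extends, then every $\pi$-element fixes one of the extensions, and Lemma \ref{w}(1) finishes the proof.

Assume that $\phi$ is fully ramified, and let $C$ be the core of $H$ in $T$. Then $[P,C]\le P\cap C=Q$. Pass for a moment to a character triple isomorphic to $(T,Q,\phi)$ in which $Q$ is central and $\phi$ is faithful. Commutation gives a $T$-invariant pairing $P/Q\times C/Q\to\mathbb{C}^*$.

If the pairing is non-trivial, then the self-dual module $P/Q$ is isomorphic to a $T$-chief factor of $C/Q\cong CP/P$. As $(T\cap D)/P$ is a $p'$-group, this is a $p$-chief factor of $TD/D$. By $(*)$ we have $\omega\notin w_y(P/Q)$ for all $\pi$-elements $y$, and Lemma \ref{w}(2) finishes the proof.

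If the pairing is trivial, then $PC$ is a central product in the new triple. So, in the original triple, a constituent $\mu$ of $\gamma_C$ is $P$-invariant and fully ramified in $PC$. All complements of $PC/C$ in the primitive solvable group $T/C$ are conjugate to $H/C$. Since $\gamma^T$ is irreducible, Theorem \ref{ram} shows that $T_\mu<T$. Now apply induction to $H_\mu\le H$ and $H_\mu\le T_\mu$, and Case 1 to $T_\mu\le T$.
\end{proof}

The next lemma moves a factorable inducing character one step up a normal series.

\begin{lemm}\label{step}
Let $K\le A\le D$ with $K$ and $A$ normal subgroups of $T\le G$, and let $A/K$ have prime power order. Let $K\le H\le T$, and let $\psi\in\Irr(H)$ be factorable. Assume that $\psi^T$ is irreducible and that $\psi_K$ is a multiple of a $T$-invariant $\theta\in\Irr(K)$. Then there are $A\le H'\le T$ and a factorable $\psi'\in\Irr(H')$ such that $\psi'^T=\psi^T$, the restriction $\psi'_A$ is homogeneous, and $\psi'_p$ is marked if and only if $\psi_p$ is marked.
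\end{lemm}
\begin{proof}
We may assume that $A/K$ is a non-trivial $r$-group, so $r\notin\pi$. By (S1) and (S2), $\theta$ is factorable, each $\theta_s$ is $T$-invariant, and $\psi_s$ restricts to a multiple of $\theta_s$.

For $s\ne r$, let $\hat\theta_s\in\Irr(A)$ be given by (S4). The character $\psi_s$ lies over the restriction of $\hat\theta_s$ to $H\cap A$. By (S5) it has a unique extension $\tilde\psi_s\in\Irr(HA|\hat\theta_s)$. By uniqueness, $\tilde\psi_s$ is fixed by every Galois automorphism fixing $\psi_s$ and $\hat\theta_s$, so it is $s$-special. Put $\tilde\psi_r=(\psi_r)^{HA}$. Then $\psi^{HA}=\prod_s\tilde\psi_s$ is irreducible, so $\tilde\psi_r$ is irreducible, and it is $r$-special by (S3).

Let $H'$ be the stabilizer in $HA$ of a constituent of $\tilde\psi_r$ on $A$. Let $\psi'_r$ be the Clifford correspondent of $\tilde\psi_r$, and let $\psi'_s=(\tilde\psi_s)_{H'}$ for $s\ne r$. Both $H$ and $H'$ have $r$-power index in $HA$. Thus $\psi'=\prod_s\psi'_s$ is factorable, induces $\psi^{HA}$, and is homogeneous on $A$. To compare $\psi_p$ and $\psi'_p$ with $\tilde\psi_p$, use Lemma \ref{res} if $r\ne p$ and Proposition \ref{ind} if $r=p$.
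\end{proof}

\begin{theo}\label{unmarked}
Assume that $G$ is an M-group. If $\psi$ is a factorable character of a subgroup and $\psi^G$ is irreducible, then $\psi_p$ is not marked.
\end{theo}
\begin{proof}
Suppose that $\psi_p$ is marked. Let $1=D_0<\dots<D_n=D$ be part of a chief series of $G$, and put $T_0=G$ and $K_0=1$. For $i=1,\dots,n$ put $K_i=D_i\cap T_{i-1}$, and apply Lemma \ref{step} to $K_{i-1}\le K_i$ in $T_{i-1}$. The new inducing character restricts to a multiple of some $\theta_i\in\Irr(K_i)$, so it is defined on a subgroup of $T_i:=(T_{i-1})_{\theta_i}$.

Write $T=T_n$, $K=K_n=T\cap D$ and $\theta=\theta_n$. The $p$-special factor of the last inducing character is still marked. Hence there are a $\pi$-element $y\in T$ and a $y$-invariant Sylow $p$-subgroup $P$ of $K$ such that
\begin{equation}\label{mark}
\omega\in w_y(\phi),\quad\text{where $\phi$ is the restriction to $P$ of the $p$-special factor of $\theta$.}
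\end{equation}

We claim that some $\xi\in\Irr(T|\theta)$ does not vanish identically on $Ky$. The order of $y$ is prime to $|K|$, so $\theta$ has a canonical extension to $K\gen{y}$. This extension is fixed by every element of $T$ which stabilizes the coset $Ky$. Let $f$ be the class function of $K\gen{y}$ that agrees with it on $Ky$ and is zero elsewhere. Then $f$ is a non-zero linear combination of extensions of $\theta$, and $f^T$ is a positive multiple of $f$ on $Ky$. Since $f^T$ is a linear combination of $\Irr(T|\theta)$, the claim follows.

By the Clifford correspondence, $\xi^G$ is irreducible. So $\xi^G=\lambda^G$ for a linear character $\lambda$, and $\lambda_p$ is not marked. Apply Lemma \ref{step} repeatedly to $\lambda$, with the same subgroups $K_i$ and $T_i$. At step $i$ we get a character which induces $\xi^{T_{i-1}}$ and is homogeneous on $K_i$. After conjugation in $T_{i-1}$ it lies over $\theta_i$. It is then defined on a subgroup of $T_i$ and induces $\xi^{T_i}$.

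In the end $\xi=\eta^T$, where $\eta$ is a factorable character of a subgroup $B$ with $K\le B\le T$, and $\eta_p$ is not marked. As $\xi$ does not vanish on $Ky$, we may conjugate in $T$ so that $y\in B$. But $B\cap D=K$ and $\eta_p$ lies over the $p$-special factor of $\theta$. So $\eta_p$ is marked by \eqref{mark}, a contradiction.
\end{proof}

It remains to choose $\pi$, $D$ and $\omega$ so that a given primitive character is marked.

\begin{prop}\label{prim}
Let $G$ be a group with $l_r(G)\le1$ for every prime $r$ modulo which $p$ has even order. Let $\gamma$ be a non-linear primitive $p$-special character of $H\le G$. Then there are $\omega$ and a non-empty set $\pi$ of prime divisors of $|G|$, with $p\notin\pi$, such that $(*)$ holds for $D=O_{\pi'}(G)$ and $\gamma$ is marked.
\end{prop}
\begin{proof}
For $K\lhd H$, let $\gamma_{(K)}$ be the unique irreducible constituent of $\gamma_K$. If $A/K$ is a chief factor of $H$, then $\gamma_{(A)}$ either extends $\gamma_{(K)}$ or is fully ramified over it \cite[Theorem 6.18]{Is2}. In the second case we call $A/K$ \emph{ramified}; it is then a symplectic $\F_pH$-module. Let $V$ be the direct sum of the ramified factors in a chief series of $H$.

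\emph{Step 1: the module $V$ does not depend on the series.} Any two chief series are linked by changes of a single term, so it is enough to consider a product $A/K=A_1/K\times A_2/K$ of two chief factors. Let $A_0/K$ be the radical of the alternating form that $\gamma_{(K)}$ defines on $A/K$. Then
\begin{align*}
|A:A_0|=\big(\gamma_{(A)}(1)/\gamma_{(K)}(1)\big)^2.
\end{align*}
If $A_1/K$ is not ramified, then $\gamma_{(A_1)}$ is an $A$-invariant extension, so $A_1\le A_0$. If it is ramified, then $A_1\cap A_0=K$. In both cases a comparison of degrees shows that the ramified factors of $K<A_1<A$ are the composition factors of $A/A_0$. The same holds for $A_2$.

\emph{Step 2: $w_x(V)$ is non-empty for some $p'$-element $x\in H$.} For this step we may assume that $\gamma$ is faithful. Then $E=F(H)$ is a $p$-group by (S2), and $Z=Z(E)$ is central in $H$. We have $E<H$, because nilpotent groups are M-groups. Since $\gamma$ is primitive, $(H,E,\gamma_{(E)})$ is its own linear limit, so $E/Z$ is anisotropic.

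Use a chief series through $Z$ and $E$. It gives $V\cong E/Z\oplus V'$, where $V'$ is a sum of symplectic chief factors of $H/E$, and we give $V$ the orthogonal sum of these forms. The non-trivial $p'$-group $F=F(H/E)$ centralizes $V'$. It acts non-trivially on $E/Z$, because $C_H(E)\le E$. Thus $[V,F]$ is non-zero and anisotropic. A submodule $I=I^\perp$ of $V$ would split along $V=[V,F]\perp C_V(F)$, which is impossible. Theorem \ref{cyc} now applies.

\emph{Step 3: the choice of $\pi$ and $\omega$.} Choose $x$ and $\omega\in w_x(V)$ so that the set $\pi$ of prime divisors of the order of $\omega$ is as large as possible. It is non-empty, as $\omega\ne1$. Let $\omega^{p^k}=\omega^{-1}$. Then $p^k\equiv-1\pmod r$ for all $r\in\pi$, so $l_r(G)\le1$ for these $r$.

Let $y$ be the $\pi$-part of $x$. The multiplicity of $\omega$ for $y$ is the sum of the multiplicities of $\omega\rho$ for $x$, where $\rho$ runs over the roots of unity of $\pi'$-order. The map $\tau\mapsto\tau^{-p^k}$ permutes the elements $\omega\rho$ and preserves multiplicities. Its orbits of odd length consist of self-dual elements. By the choice of $\pi$, a self-dual $\omega\rho$ with $\rho\ne1$ has even multiplicity. Hence $\omega\in w_y(V)$.

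We have $D=\bigcap_{r\in\pi}O_{r'}(G)$. So a $p$-chief factor of $G/D$ is isomorphic to a chief factor of $G/O_{r'}(G)$ for some $r\in\pi$. The Sylow $r$-subgroup of this quotient is normal, and therefore centralizes the factor. Since $r$ divides the order of $\omega$, this proves $(*)$.

\emph{Step 4: $\gamma$ is marked.} Compute $V$ from a chief series $(H_i)$ through $H\cap D$. Let $P$ be a $y$-invariant Sylow $p$-subgroup of $H\cap D$. For $H_i\le H\cap D$, put $P_i=P\cap H_i$, and let $\phi_i$ be the restriction of $\gamma_{(H_i)}$ to $P_i$. It is irreducible by (S2).

If $H_i/H_{i-1}$ is not ramified, then $\phi_i$ extends $\phi_{i-1}$. Otherwise $P_i/P_{i-1}\cong H_i/H_{i-1}$, and $\phi_i$ is fully ramified over $\phi_{i-1}$. By Lemma \ref{w}, the last character $\phi\in\Irr(P)$ satisfies $w_y(\phi)=w_y(V_0)$, where $V_0$ is the sum of the ramified factors below $H\cap D$. By $(*)$, the element $y$ does not have the eigenvalue $\omega$ on the remaining factors. Therefore $\omega\in w_y(\phi)$.
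\end{proof}

\begin{theo}\label{main}
Let $G$ be an M-group of odd order, and assume that $l_r(G)\le1$ for every prime $r$ modulo which $p$ has even order. Then every primitive inducer of $G$ has degree prime to $p$.
\end{theo}
\begin{proof}
Let $\psi$ be a primitive inducer. By (S1) it is factorable and $\psi_p$ is primitive. If $\psi_p$ were not linear, Proposition \ref{prim} would contradict Theorem \ref{unmarked}.
\end{proof}

\begin{coro}
An M-group $G$ of odd order with $l_r(G)\le1$ for all primes $r$ is a super M-group. In particular, Conjecture \ref{conj} holds for groups with a Sylow tower.
\end{coro}

\section{Primitive inducers of certain M-groups of $q$-length two}\label{s4}
Let $p$ and $q$ be odd primes such that $p$ has even order modulo $q$. We construct an M-group which violates the hypothesis of Theorem \ref{main} only at $q$. The construction is that of \cite[Section 4]{HH}, where $(p,q)=(3,7)$, with the fields and groups there replaced by general ones.

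Let $F_0$ be a finite field of characteristic $q$ containing an element $t$ of multiplicative order $p$. Let $F/F_0$ have degree $p$, with Galois group $\gen{s}$. The group of elements of norm one has odd order, divisible by $p$ exactly once, so it has the form $\gen{t}\times T$ with $T$ a $\{p,q\}'$-group. Put
\begin{align*}
B=\gen{t}\times\gen{s},\qquad \Gamma=T\rtimes B.
\end{align*}
The group $\Gamma$ acts on $F$, and diagonally on $F\oplus F$. There it commutes with the map $\epsilon(a,b)=(a,a+b)$ of order $q$.

Let $W=(F\oplus F)^q$, with coordinates indexed by $\mathbb{Z}/q$, and let $\kappa$ be the shift $(\kappa\lambda)_j=\lambda_{j+1}$. Let $X$ be the group of order $q^q$ consisting of the maps
\begin{align*}
y=(\epsilon^{e_j})_j\,\kappa^{k},\qquad \textstyle\sum_je_j=k\ \text{ in }\mathbb{Z}/q.
\end{align*}
We write $k=k(y)$. If $k\neq0$, then $y^q=(\epsilon^k,\dots,\epsilon^k)$.

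Let $\omega\in\overline{\F}_p$ have order $q$, and let $V=\F_p(\omega)$. Then $\omega\notin\F_p$, and $V$ has an automorphism $v\mapsto\bar v$ of order two with $\bar\omega=\omega^{-1}$. The form $\beta(u,v)=\Tr((\omega-\bar\omega)u\bar v)$ is alternating, non-degenerate and invariant under multiplication by $\omega$. Let $P=V^3\times\F_p$ with the product
\begin{align*}
(u,v,c,z)(u',v',c',z')=(u+u',\,v+v',\,c+c',\,z+z'+\beta(u,u')-\beta(v,v')).
\end{align*}
Let $Z=\{(0,0,0,z)\}$ and $E=\{(u,0,0,z)\}$, so that $E$ is extraspecial. The homomorphisms
\begin{align*}
\rho_j:P\to B,\qquad \rho_j(u,v,c,z)=t^{\Tr(\omega^j(v-\omega c))}s^{\Tr(\omega^jc)}
\end{align*}
have common kernel $E$. Let $P$ act on $W$ and on $T^q$ through $(\rho_j)_j$. Let $y\in X$ act on $T^q$ by shifting the coordinates, and on $P$ by multiplying $u,v,c$ by $\omega^{k(y)}$. These actions are compatible, so $S=T^q\rtimes(P\rtimes X)$ acts on $W$. Finally, let $A$ be the dual group of $W$, identify $\Irr(A)$ with $W$, and put
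\begin{align*}
G(p,q)=A\rtimes S.
\end{align*}
This group has odd order, Fitting height at most four, $q$-length at most two, and $r$-length at most one for all $r\ne q$.

\begin{theo}\label{ex}
The group $G=G(p,q)$ is an M-group, and it has a primitive inducer of degree $|V|^{1/2}$.
\end{theo}
\begin{proof}
An irreducible character $\chi$ of $G$ is induced from the stabilizer of a linear character $\lambda\tau$ of $A(T^q)_\lambda$, where $\lambda\in W$ and $\tau=\prod_j\tau_j$ is a character of $(T^q)_\lambda=\prod_jT_{\lambda_j}$. This linear character extends to its stabilizer $A\rtimes S_{\lambda,\tau}$, because $(T^q)_\lambda$ is a normal Hall subgroup of $S_\lambda$. By Gallagher's theorem, $\chi$ is monomial provided that the image $U$ of $S_{\lambda,\tau}$ in $P\rtimes X$ is an M-group.

If $k$ vanishes on $U$, then $U$ is nilpotent. Assume that it does not. Taking the $q$-th power of a suitable $q$-element, we see that $S_{\lambda,\tau}$ contains the central element $(\epsilon,\dots,\epsilon)$ of $S$. Hence $\lambda_j=(0,b_j)$ for all $j$.

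Let $B_j$ be the image in $B$ of the stabilizer of $(\lambda_j,\tau_j)$ in $\Gamma$. Since $U$ permutes the coordinates transitively, all the $B_j$ are equal. They are non-trivial. Indeed, if $b_j=0$ then $t\in B_j$. If $b_j\ne0$, then $T_{\lambda_j}=1$ and $b_j$ is fixed by the element $(b_j/s(b_j))s$ of $\Gamma$.

The group $P_0=U\cap P$ consists of the elements $h$ with $\rho_j(h)\in B_0$ for all $j$. If $B_0=B$, then $P_0=P$. If $B_0=\gen{t^is^l}$, then $P_0$ is defined by the equation $lv=(i+l\omega)c$, where $i+l\omega\ne0$. In both cases $Z\le P_0$, and the pair $(u,v)$ takes all values on $P_0$.

Let $P_1$ be the subgroup of $P_0$ defined by $u=v$. It is abelian and normal in $U$. If $\nu\in\Irr(P_1)$ is non-trivial on $Z$, then its stabilizer in $P_0$ is $P_1$, so $U_\nu$ is abelian-by-nilpotent. The group $U/Z$ is abelian-by-nilpotent as well. Such groups are M-groups, and hence so is $U$. This proves the first assertion.

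For the second, choose $a\in F\setminus F_0$, and let $\lambda_j=(1,a)$ for all $j$. Suppose that $g\epsilon^i$ fixes $(1,a)$, where $g\in\Gamma$. Then $g=s^l$ for some $l$, and $s^l(a)=a-i$. Iterating $p$ times gives $i=0$, and then $g=1$. It follows that $S_\lambda=E$. So $(\lambda\times\phi)^G$ is irreducible, where $\phi$ is a faithful irreducible character of $E$.

The $X$-orbit of $\lambda$ is $\lambda+W_0$, where $W_0=(0\oplus\F_q)^q$. Let $A_0\le A$ be the annihilator of $W_0$. It has index $q^q=|X|$, and $\lambda_{A_0}$ is invariant under $EX$. So $\lambda_{A_0}$ extends to a linear character $\mu$ of $H=A_0\rtimes EX$. Extend $\phi$ to a character $\tilde\phi$ of the quotient $E\rtimes\gen{\omega}$ of $H$, and put $\psi=\mu\tilde\phi$. Then $\psi^{AEX}$ lies over $\lambda\times\phi$ and has the same degree as the irreducible character $(\lambda\times\phi)^{AEX}$. The two are therefore equal, and $\psi^G$ is irreducible.

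A subgroup of $E\rtimes\gen{\omega}$ from which $\tilde\phi$ is induced contains $Z$ and has $p$-power index. Since $V$ is a simple $\gen{\omega}$-module, this index is $1$ or $|V|$. As $\tilde\phi(1)=|V|^{1/2}$, the characters $\tilde\phi$ and $\psi$ are primitive.
\end{proof}

Theorems \ref{main} and \ref{ex} together give the following.

\begin{coro}\label{sharp}
Conditions (1) and (2) of Theorem \ref{B} are equivalent.
\end{coro}

The factor $T$ brings further primes into $|G(p,q)|$. To show that this cannot be avoided, we quote three more results, all for groups of odd order.

(Q1) If a monomial irreducible character has prime power degree, then every character inducing it is monomial. This is due to Dade \cite{Da}, see also \cite[Chapter 10]{Is5}.

(Q2) Let $O\le L$ be normal subgroups of $G$, with $O$ a $p$-group and $L/O$ a $p'$-group. Assume that $Z(O)$ is maximal among the abelian normal subgroups of $G$ in $O$, and that it has a faithful $G$-invariant linear character $\zeta$. If some monomial member of $\Irr(G|\zeta)$ has $p$-power degree, then a Hall $p'$-subgroup of $L$ centralizes $O$ \cite[Theorem B]{Lo2}.

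(Q3) Let $R\le M$ be normal subgroups of $G$, with $R$ a $q$-group and $M/R$ a $p$-group. Let $E$ be the common stabilizer in $M$ of a set of irreducible characters of $R$, and let $x$ be a $q$-element normalizing $E$. Then $E=M_\theta$ for an $x$-invariant $\theta\in\Irr(R)$ which extends to the stabilizer of $Rx$ in $G_\theta$ \cite[Proposition 3.3]{HH}. Moreover, let $\alpha\in\Irr(E/R)$ be $x$-invariant, and assume that all members of $\Irr(G|\hat\theta\alpha)$ are monomial. Then $\alpha$ lies under a monomial $p$-special character of a subgroup of $G_\theta/R$ containing $E/R$ and $Rx$ \cite[Lemma 2.3]{HH}.

\begin{theo}\label{two}
Let $p$ and $q$ be distinct odd primes, and let $G$ be an M-group of order $p^aq^b$ with $l_q(G)\le2$. Then every primitive inducer of $G$ has degree prime to $p$. If also $l_p(G)\le2$, then $G$ is a super M-group.
\end{theo}
\begin{proof}
The second assertion follows from the first by symmetry. If the first fails, then there are $H\le G$, a non-monomial $p$-special $\gamma\in\Irr(H)$ and a $q$-special $\delta\in\Irr(H)$ such that $(\gamma\delta)^G$ is irreducible.

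Let $O=O_p(G)$ and $L=O_{p,q}(G)$, so that $l_q(G/L)\le1$. Since $H\cap O\le\ker\delta$, we may replace $H$ by $HO$ and $\gamma$ by $\gamma^{HO}$, which is not monomial by (Q1). Choose a constituent $\phi$ of $\gamma_O$, and take a linear limit of $(G,O,\phi)$, with $\zeta$ as in (L1). Replace all groups by their intersections with the ambient group of the limit, modulo $\ker\zeta$. Replace $\gamma$ by its iterated Clifford correspondent, and $\delta$ by its restriction. The properties of $\gamma$ and $\delta$ are preserved, and by (L3) all members of $\Irr(G|\zeta)$ are monomial. By (S4) one of them has $p$-power degree, so (Q2) gives $L=O\times R$ with $R$ a normal $q$-subgroup of $G$. In particular, $l_q(G/R)\le1$.

Passing to a subgroup of $p$-power index in $H$, we may assume that $\gamma$ is primitive and non-linear. Since $H\cap R\le\ker\gamma$, we may then replace $H$ by $HR$ and $\delta$ by $\delta^{HR}$. Apply Proposition \ref{prim} to $G/R$. Here $\pi=\{q\}$ and $D=M/R:=O_p(G/R)$, and $\gamma$ is marked for some $\omega$.

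Let $E$ be the common stabilizer in $M$ of the constituents of $\delta_R$. It is normalized by $H$, and it contains $H\cap M$ by (S2) and (S4). Let $\vartheta$ be one of these constituents. By (S5), applied to $\hat\vartheta\in\Irr(E)$, the Clifford correspondent of $\delta$ extends from $H_\vartheta$ to $H_\vartheta E$. Inducing this extension gives an extension $\tilde\delta$ of $\delta$ to $HE$. Thus $\gamma^{HE}\tilde\delta=(\gamma\delta)^{HE}$ is irreducible, and so is $\gamma^{HE}$.

By Proposition \ref{ind}, $\gamma^{HE}$ is marked. As $HE\cap M=E$, there are a $q$-element $x\in HE$ and an $x$-invariant $\alpha\in\Irr(E/R)$ over $\zeta$ with $\omega\in w_x(\alpha)$. By (Q3), $\alpha$ lies under a monomial $p$-special character $\eta$ of a subgroup $Y\le G/R$ with $Rx\in Y$ and $Y\cap D=E/R$. Then $\eta$ is marked, although it is induced from a linear character. This contradicts Proposition \ref{ind}.
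\end{proof}

A metanilpotent group has $r$-length at most one for every $r$. So a group of Fitting height at most four has all lengths at most two, which completes the proof of Theorem \ref{C}.

\begin{thebibliography}{99}
\bibitem{CZJ} X. Chang, H. Zheng and P. Jin, On M-groups with Sylow towers, Arch. Math. 105 (2015).
\bibitem{Da} E. C. Dade, Monomial characters and normal subgroups, Math. Z. 178 (1981), 401--420.
\bibitem{DL} E. C. Dade and M. Loukaki, Linear limits of irreducible characters, arXiv:math/0412385.
\bibitem{Gu} E. L. Gunter, M-groups with Sylow towers, Proc. Amer. Math. Soc. 105 (1989).
\bibitem{HH} Z. Huang and Z. Hua, Supermonomiality of odd-order M-groups, arXiv:2612.24539.
\bibitem{Is1} I. M. Isaacs, Characters of solvable and symplectic groups, Amer. J. Math. 95 (1973), 594--635.
\bibitem{Is2} I. M. Isaacs, Character Theory of Finite Groups, Academic Press, 1976.
\bibitem{Is3} I. M. Isaacs, Primitive characters, subnormal subgroups, and M-groups, Math. Z. 177 (1981), 267--284.
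\bibitem{Is4} I. M. Isaacs, Characters of solvable groups, The Arcata Conference on Representations of Finite Groups, Proc. Sympos. Pure Math. 47 (1987), 103--109.
\bibitem{Is5} I. M. Isaacs, Characters of Solvable Groups, Grad. Stud. Math. 189, Amer. Math. Soc., 2018.
\bibitem{Le} M. L. Lewis, Groups where all the irreducible characters are super-monomial, arXiv:0812.2220.
\bibitem{Lo1} M. Loukaki, Normal subgroups of odd-order monomial $p^aq^b$ groups, arXiv:math/0412386.
\bibitem{Lo2} M. Loukaki, Extendible characters and monomial groups of odd order, arXiv:math/0412383.
\bibitem{Lo3} M. Loukaki, Hyperbolic modules and cyclic subgroups, arXiv:math/0412384.
\end{thebibliography}
\end{document}
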